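\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\nab}{\nabla}
\newcommand{\hal}{\frac{1}{2}}
\let\div\relax
\DeclareMathOperator{\div}{\mathsf{div}}

\title{An elementary existence proof for a repulsion model with Coulomb interaction and nonlinear mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Chodron de Courcel and Elbar on the existence of entropy solutions to $\p_t u=\div(u^m\nab\g\ast u)$ on the torus, where $\g$ is the Coulomb kernel. The viscous solution $u_\ep$ is compared with a function $w$ transported by the same field, smoothed at a shrinking scale $h(t)$. The quantity $\|u_\ep-w\|_{L^1}+h\|\nab w\|_{L^1}$ is nonincreasing, and strong compactness follows. No doubling of variables, commutator estimate, kinetic formulation or singular integral theory is needed. The proof covers every $m>0$ and every bounded nonnegative datum, so it also removes the positivity assumption in the regime $m<1$.
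\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Consider a population whose members repel one another through a Coulomb force, and respond to this force at a rate that depends on the local density $u\ge0$. On the unit torus $\T^d=\R^d/\Z^d$, $d\ge1$, and for a mobility exponent $m>0$, this is described by
\begin{equation}\label{eq:PDE}
\begin{cases}
\p_t u-\div(u^m\nab\g\ast u)=0, & (t,x)\in(0,\infty)\times\T^d,\\
u\vert_{t=0}=u_0,
\end{cases}
\end{equation}
where $\g$ is the mean-zero solution of $-\D\g=\delta_0-1$.

Shocks are expected when $m\ne1$, so one looks for entropy solutions as limits of viscous approximations. These approximations are uniformly bounded, but identifying the limit of $u^m$ requires strong convergence. If the field $\nab\g\ast u$ were Lipschitz, this would follow from a $BV$ estimate. The field of a bounded density is in general only log-Lipschitz. We show that the $BV$ estimate is nevertheless enough, provided it is applied to a suitable comparison function.

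\subsection{Related works}

Radial solutions of \eqref{eq:PDE} on $\R^d$ were studied by Carrillo, G\'omez-Castro and V\'azquez \cite{CGV1,CGV2}. For general data on the torus, existence is due to Chodron de Courcel and Elbar \cite[Theorem 1.2]{CE}, and this is the theorem we reprove. Their proof doubles the variables against the kernel $(|x-y|+h)^{-d}$, decomposes the solution into level sets, and applies a commutator estimate of Ben Belgacem and Jabin \cite[Proposition 4.1]{BJ} together with Calder\'on--Zygmund theory. When $m<1$, it uses a positive lower bound on $u_0$. Compactness without such a bound is left open in \cite[Section 1.2]{CE}.

Two other arguments are known for equations of this type with a Lipschitz mobility. Perthame and Dalibard \cite{PD} treat the hyperbolic Keller--Segel model by passing to the weak limit in a kinetic formulation and proving a rigidity theorem for the limit equation. Ben Belgacem and Jabin \cite[Section 3]{BJ} give a shorter, non-quantitative version of their method, which still combines doubling of variables, level sets and a singular integral bound. Their results apply to general Sobolev fields with a suitable divergence. Our argument does not: it takes advantage of the log-Lipschitz regularity of the Coulomb field.

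The ingredients we use are classical. The $L^1$ and $BV$ estimates go back to Kru\v zkov \cite{Kr}; for the dependence on the flux, see \cite{Lu,CMR}. Our $L^1$ computation, including the good sign of the zeroth order term, is a variant of the one used for weak--strong uniqueness in \cite[Section 2.3]{CE}. The scale $h(t)=h_0^{\exp(At)}$ is familiar from the theory of bounded vorticities \cite{Yu} and from the losing estimates of Bahouri and Chemin \cite{BC} for linear transport. The sum $\|u-w\|_{L^1}+h\|\nab w\|_{L^1}$ is the expression minimized in Peetre's $K$-functional between $L^1$ and $BV$, and the idea of deducing regularity for a conservation law from $L^1$-close approximate solutions appears in DeVore and Lucier \cite{DL}. What we add is the comparison problem \eqref{eq:comparison}, along which this sum is monotone.

\subsection{Main results}

We keep the notion of solution of \cite{CE}, and write $\bar u:=\int_{\T^d}u\,dx$.

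\begin{mydef}\label{def:solution}
A nonnegative $u\in L^\infty(\R_+\times\T^d)$ is called an entropy solution of \eqref{eq:PDE} when the following two conditions hold.
\begin{enumerate}
\item For each $T>0$ and $\varphi\in C^1_c([0,T)\times\T^d)$,
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_{\T^d}\big[-u\,\p_t\varphi+u^m\,\nab\g\ast u\cdot\nab\varphi\big]dx\,dt=\int_{\T^d}u_0\,\varphi(0,\cdot)\,dx.
\end{equation}
\item For each convex $\eta\in C^2([0,\infty))$, with $q'(\xi)=m\xi^{m-1}\eta'(\xi)$, the inequality
\begin{equation}\label{eq:entropy}
\p_t\eta(u)\le\div(q(u)\nab\g\ast u)+(q(u)-\eta'(u)u^m)(u-\bar u)
\end{equation}
holds in the sense of distributions.
\end{enumerate}
\end{mydef}

\begin{thm}[Existence of entropy solutions]\label{thm:existence}
Let $d\ge1$, $m>0$, and let $u_0\in L^\infty(\T^d)$ be nonnegative. Then \eqref{eq:PDE} has an entropy solution $u\in C([0,\infty);L^1(\T^d))$, obtained by vanishing viscosity, such that for every $t\ge0$:
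\begin{enumerate}
\item (mass) $\bar u(t)=\bar u_0$;
\item ($L^p$ norms) $\|u(t)\|_{L^p}\le\|u_0\|_{L^p}$ for all $1\le p\le\infty$;
\item (energy)
\begin{equation}\label{eq:energy}
\hal\int_{\T^d}u(t)\,\g\ast u(t)\,dx+\int_0^t\!\!\int_{\T^d}u^m|\nab\g\ast u|^2dx\,d\tau=\hal\int_{\T^d}u_0\,\g\ast u_0\,dx.
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
This contains \cite[Theorem 1.2]{CE}, where $u_0>0$ is assumed if $m<1$, the conclusions hold for almost every $t$, and \eqref{eq:energy} is an inequality.
\end{remark}

It is also asked in \cite[Section 1.2]{CE} what regularity the equation propagates. The same estimate gives an answer in terms of the $L^1$ modulus of continuity
\[
\omega(v,r):=\sup_{|y|\le r}\|v(\cdot+y)-v\|_{L^1}.
\]

\begin{prop}[Propagation of regularity]\label{prop:regularity}
Suppose in addition that $m\ge1$ or that $u_0\ge c>0$. There is $A>0$, depending only on $d$, $m$, $\|u_0\|_{L^\infty}$ and, if $m<1$, on $c$, such that the solution of Theorem \ref{thm:existence} satisfies
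\[
\omega\big(u(t),r^{\exp(At)}\big)\le C_d\,\omega(u_0,r),\qquad t\ge0,\quad 0<r\le\tfrac12.
\]
In particular, if $u_0\in B^s_{1,\infty}(\T^d)$ with $0<s<1$, then $u(t)\in B^{s\exp(-At)}_{1,\infty}(\T^d)$.
\end{prop}

\subsection{Possible extensions}

\paragraph{Uniqueness}
We compare two functions driven by the field of one and the same density. This does not control the distance between two solutions of \eqref{eq:PDE}, and we make no claim about uniqueness.

\paragraph{Rate of loss of regularity}
For linear transport by a field with exponentially integrable gradient, the Sobolev exponent decays only algebraically in time \cite{BN}. We do not know whether Proposition \ref{prop:regularity} can be improved in the same way.

\bigbreak
\noindent\textbf{Notations and functional settings.} Norms are taken on $\T^d$, with the convention $\|\nab w\|_{L^1}:=\sum_i\|\p_iw\|_{L^1}$. We set $L:=\|u_0\|_{L^\infty}$. Constants denoted by $C_d$ depend only on $d$. The periodic heat kernel
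\[
H_s(x):=\sum_{k\in\Z^d}(4\pi s)^{-d/2}e^{-|x+k|^2/(4s)}=\sum_{k\in\Z^d}e^{-4\pi^2|k|^2s}e^{2\pi ik\cdot x}
\]
is smooth, positive and of mass one. The first series for $s\le1$, and the second for $s\ge1$, give
\begin{equation}\label{eq:heat}
\|\nab^j(H_s-1)\|_{L^1}\le C_d\,s^{-j/2}e^{-s},\qquad j=0,1,2.
\end{equation}
In particular $\g=\int_0^\infty(H_s-1)\,ds$ belongs to $W^{1,1}(\T^d)$.

\section{Existence of entropy solutions}

We first set up the viscous problem, then prove strong compactness, and finally pass to the limit. If $\bar u_0=0$ we take $u=0$, so we assume from now on that $\bar u_0>0$.

\subsection{Viscous approximation}

Both the viscous solution and the comparison function will solve an equation of the form
\begin{equation}\label{eq:general}
\p_tv+B\cdot\nab v^m=v^m(\bar u_0-v)+\ep\D v,\qquad v\vert_{t=0}=v_0.
\end{equation}
Its solvability is standard. For completeness, a proof is given at the end of this subsection.

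\begin{lemma}\label{lem:parabolic}
Let $\ep>0$, $0<a\le\bar u_0$, and let $v_0$ be smooth with $a\le v_0\le L$. Let $B$ be either a given smooth field on $[0,\infty)\times\T^d$, or $B=-\nab\g\ast v$. Then \eqref{eq:general} has a smooth solution on $[0,\infty)\times\T^d$ with $a\le v\le L$.
\end{lemma}

The function $u_{0,\ep}:=H_\ep\ast u_0$ is smooth, takes values in $(0,L]$, has mass $\bar u_0$, and tends to $u_0$ in $L^1$ as $\ep\to0$. Let $u_\ep$ be the solution of \eqref{eq:general} with this datum and with the field
\[
B=V_\ep:=-\nab\g\ast u_\ep .
\]
Then $0<u_\ep\le L$ and $|V_\ep|\le C_dL$.

\begin{prop}\label{prop:bounds}
The function $u_\ep$ has mass $\bar u_0$ at all times and solves
\begin{equation}\label{eq:viscous}
\p_tu_\ep+\div(u_\ep^mV_\ep)=\ep\D u_\ep,\qquad \div V_\ep=u_\ep-\bar u_0.
\end{equation}
Moreover,
\begin{enumerate}[label=\roman*.]
\item for convex $\eta\in C^2((0,\infty))$, with $q'(\xi)=m\xi^{m-1}\eta'(\xi)$ and $R(\xi):=q(\xi)-\eta'(\xi)\xi^m$,
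\begin{equation}\label{eq:viscousentropy}
\p_t\eta(u_\ep)+\div(q(u_\ep)V_\ep)\le R(u_\ep)(u_\ep-\bar u_0)+\ep\D\eta(u_\ep);
\end{equation}
\item $\|u_\ep(t)\|_{L^p}\le\|u_0\|_{L^p}$ for $1\le p\le\infty$ and $t\ge0$;
\item $\displaystyle\frac{d}{dt}\,\hal\int_{\T^d}u_\ep\,\g\ast u_\ep\,dx=-\int_{\T^d}u_\ep^m|V_\ep|^2dx-\ep\|u_\ep-\bar u_0\|_{L^2}^2$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Mass.} Since $\div V_\ep=u_\ep-\bar u_\ep$, integrating \eqref{eq:general} gives $\frac{d}{dt}\bar u_\ep=(\bar u_0-\bar u_\ep)\int u_\ep^m\,dx$. As $\bar u_\ep(0)=\bar u_0$, we get $\bar u_\ep\equiv\bar u_0$, and \eqref{eq:general} becomes \eqref{eq:viscous}.

\smallbreak
\textbf{Entropy and $L^p$ norms.} To get (i), multiply \eqref{eq:viscous} by $\eta'(u_\ep)$ and use
\[
\eta'(u_\ep)\div(u_\ep^mV_\ep)=\div(q(u_\ep)V_\ep)-R(u_\ep)\div V_\ep,\qquad \eta'(u_\ep)\D u_\ep\le\D\eta(u_\ep).
\]
Since $R'(\xi)=-\eta''(\xi)\xi^m\le0$ and $u_\ep-\bar u_0$ has mean zero, it follows that
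\[
\frac{d}{dt}\int_{\T^d}\eta(u_\ep)\,dx\le\int_{\T^d}\big(R(u_\ep)-R(\bar u_0)\big)(u_\ep-\bar u_0)\,dx\le0.
\]
With $\eta(\xi)=\xi^p$ and $\|u_{0,\ep}\|_{L^p}\le\|u_0\|_{L^p}$, this is (ii) for $p<\infty$. The case $p=\infty$ is the bound $u_\ep\le L$.

\smallbreak
\textbf{Energy.} Multiply \eqref{eq:viscous} by $\g\ast u_\ep$ and integrate by parts. As $\g$ is even, this gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:parabolic}]
Replace $\xi^m$ by a nonnegative $f\in C_c^\infty(\R)$ that agrees with it on $[a,L]$. We solve
\[
v(t)=H_{\ep t}\ast v_0+\int_0^tH_{\ep(t-\tau)}\ast N(\tau,v(\tau))\,d\tau,\qquad N:=-f'(v)B\cdot\nab v+f(v)(\bar u_0-v).
\]
Let $k\ge1$. For both choices of $B$, and on bounded time intervals, $N$ is Lipschitz from bounded subsets of $C^k$ to $C^{k-1}$, because $\nab\g\in L^1$. By \eqref{eq:heat}, convolution with $H_s$ maps $C^{k-1}$ to $C^k$ with norm at most $C(1+s^{-1/2})$. The contraction principle gives a unique maximal solution in $C([0,T_k);C^k)$, which is unbounded in $C^k$ if $T_k<\infty$.

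The derivatives of $v$ of order $k$ enter $\nab^{k-1}N$ linearly. Hence, on a finite time interval where $\|v\|_{C^{k-1}}$ is bounded, $y:=\|v\|_{C^k}$ satisfies $y(t)\le C+C\int_0^t(t-\tau)^{-1/2}y(\tau)\,d\tau$. So $y$ is bounded there, as one sees by estimating $\sup_{\tau\le t} e^{-\lambda\tau}y(\tau)$ for large $\lambda$. Therefore all $T_k$ equal $T_1$, the solution is smooth on $[0,T_1)\times\T^d$, and $T_1=\infty$ provided $v$ is bounded.

Let $\sigma>0$. At a first point where $v$ reaches $L+\sigma(1+t)$, we would have $\p_tv\ge\sigma$, $\nab v=0$, $\D v\le0$ and $f(v)(\bar u_0-v)\le0$, contradicting the equation. For the same reason $v$ never reaches $a-\sigma(1+t)$. Thus $a\le v\le L$, the solution is global, and $f(v)=v^m$.
\end{proof}

\subsection{A compactness result}

We need two classical facts. The first is the $L^1$ estimate for a linear equation.

\begin{lemma}\label{lem:L1}
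Let $z$, $b$, $\kappa$, $F$ be smooth on $[0,\infty)\times\T^d$, with $\kappa\ge0$ and
\[
\p_tz+\div(zb)+\kappa z=\ep\D z+F.
\]
Then $t\mapsto\|z(t)\|_{L^1}$ is locally Lipschitz, and $\frac{d}{dt}\|z\|_{L^1}\le\|F\|_{L^1}$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
The Lipschitz property holds because $z$ is smooth. Let $\beta(z):=\sqrt{z^2+\sigma^2}$. Multiplying by $\beta'(z)$ and using $|\beta'|\le1$, $z\beta'\ge0$ and $\beta''\ge0$, we find
\[
\frac{d}{dt}\int_{\T^d}\beta(z)\,dx\le\int_{\T^d}z\beta''(z)\,b\cdot\nab z\,dx+\|F\|_{L^1}.
\]
The factor $z\beta''(z)$ is bounded by $1$ and tends to $0$ pointwise as $\sigma\to0$. Integrate between any two times and let $\sigma\to0$.
\end{proof}

The second expresses the log-Lipschitz character of the Coulomb field.

\begin{lemma}\label{lem:kernel}
For $0<h\le\frac12$, the smooth kernel $\g_h:=H_{h^2}\ast\g$ satisfies
\[
\|\nab\g-\nab\g_h\|_{L^1}\le C_d\,h,\qquad\|\nab^2\g_h\|_{L^1}\le C_d\,|\log h|.
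\]
\end{lemma}

\begin{proof}
We have $\g_h=\int_{h^2}^\infty(H_s-1)\,ds$. By \eqref{eq:heat}, the two norms are at most $C_d\int_0^{h^2}s^{-1/2}ds$ and $C_d\int_{h^2}^\infty s^{-1}e^{-s}ds$.
\end{proof}

We now define the comparison function. Let $0<a\le\bar u_0$, let $w_0$ be smooth with $a\le w_0\le L$, and let $0<h_0\le\frac12$. For $A>0$, set
\[
h(t):=h_0^{\exp(At)},\qquad\text{so that}\qquad \dot h=-A\,h|\log h|.
\]
Lemma \ref{lem:parabolic} provides a smooth solution $w$, with $a\le w\le L$ and $w\vert_{t=0}=w_0$, of
\begin{equation}\label{eq:comparison}
\p_tw+W\cdot\nab w^m=w^m(\bar u_0-w)+\ep\D w,\qquad W(t):=-\nab\g_{h(t)}\ast u_\ep(t).
\end{equation}
Note that $W$ is generated by $u_\ep$, not by $w$. The nonconservative form also matters: differentiating \eqref{eq:comparison} produces only first derivatives of $W$.

\begin{prop}\label{prop:monotone}
Let $\Lambda:=\max_{a\le\xi\le L}m\xi^{m-1}$ and $A:=C_d(\Lambda L+L^m)$, with $C_d$ large enough. Then, for every $\ep>0$ and $t\ge0$,
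\begin{equation}\label{eq:monotone}
\|u_\ep(t)-w(t)\|_{L^1}+h(t)\|\nab w(t)\|_{L^1}\le\|u_{0,\ep}-w_0\|_{L^1}+h_0\|\nab w_0\|_{L^1}.
\end{equation}
\end{prop}

\begin{proof}
Whatever the value of $A$, we have $|\nab w^m|\le\Lambda|\nab w|$ and, by Lemma \ref{lem:kernel},
\[
\|V_\ep-W\|_{L^\infty}\le C_dL\,h,\qquad\|\nab W\|_{L^\infty}\le C_dL\,|\log h|.
\]

\textbf{Estimate on the distance.} Since $\div V_\ep=u_\ep-\bar u_0$, equation \eqref{eq:comparison} can be written as
\[
\p_tw+\div(w^mV_\ep)+w^m(w-u_\ep)=\ep\D w+(V_\ep-W)\cdot\nab w^m.
\]
Let $z:=w-u_\ep$. Then $w^m-u_\ep^m=\theta z$, where $\theta:=\int_0^1m(u_\ep+\sigma z)^{m-1}d\sigma$ is smooth because $u_\ep$ and $w$ are positive. Subtracting \eqref{eq:viscous},
\[
\p_tz+\div(z\,\theta V_\ep)+w^mz=\ep\D z+(V_\ep-W)\cdot\nab w^m.
\]
Lemma \ref{lem:L1} gives
\begin{equation}\label{eq:distance}
\frac{d}{dt}\|u_\ep-w\|_{L^1}\le C_d\,\Lambda L\,h\,\|\nab w\|_{L^1}.
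\end{equation}

\textbf{Estimate on the gradient.} Let $S(\xi):=\xi^m(\bar u_0-\xi)$, so that $|S'|\le\Lambda L+L^m$ on $[a,L]$. Differentiating \eqref{eq:comparison}, we see that $z_i:=\p_iw$ solves
\[
\p_tz_i+\div(z_i\,mw^{m-1}W)=\ep\D z_i+(\div W)\,\p_iw^m-\p_iW\cdot\nab w^m+S'(w)z_i.
\]
Lemma \ref{lem:L1}, summed over $i$, gives
\begin{equation}\label{eq:gradient}
\frac{d}{dt}\|\nab w\|_{L^1}\le\big(C_d\,\Lambda L\,|\log h|+\Lambda L+L^m\big)\|\nab w\|_{L^1}.
\end{equation}

\textbf{Conclusion.} As $|\log h|\ge\log2$, estimates \eqref{eq:distance} and \eqref{eq:gradient} combine into
\[
\frac{d}{dt}\Big(\|u_\ep-w\|_{L^1}+h\|\nab w\|_{L^1}\Big)\le\big(C_d(\Lambda L+L^m)-A\big)\,h|\log h|\,\|\nab w\|_{L^1}.
\]
The right-hand side is nonpositive for our choice of $A$.
\end{proof}

\begin{remark}
No bound on $\theta$ was used, and the derivative of the mobility was estimated only on the range of $w$. This is why $u_0$ may vanish when $m<1$. A small value of $a$ makes $h(t)$ decay faster, but it introduces no constant in front of the right-hand side of \eqref{eq:monotone}.
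\end{remark}

\begin{cor}\label{cor:compactness}
If $\ep_n\to0$, then $(u_{\ep_n})_n$ is precompact in $C([0,T];L^1(\T^d))$ for every $T>0$.
\end{cor}

\begin{proof}
Fix $\delta>0$. Choose $w_0:=H_\sigma\ast u_0$ with $\sigma$ so small that $\|u_0-w_0\|_{L^1}\le\delta$, and let $a:=\min w_0>0$. Then choose $h_0$ such that $h_0\|\nab w_0\|_{L^1}\le\delta$. The number $r:=h(T)>0$ does not depend on $\ep$, and the right-hand side of \eqref{eq:monotone} is at most $3\delta$ for small $\ep$. Since $\|w(\cdot+y)-w\|_{L^1}\le|y|\,\|\nab w\|_{L^1}$, we obtain for these $\ep$ and all $t\le T$
\[
\|u_\ep(t)-H_{r^2}\ast u_\ep(t)\|_{L^1}\le2\|u_\ep(t)-w(t)\|_{L^1}+C_d\,r\|\nab w(t)\|_{L^1}\le C_d\,\delta.
\]
The functions $H_{r^2}\ast u_\ep$, $\ep\le1$, are uniformly bounded and uniformly Lipschitz in $(t,x)$, because $u_\ep$ and $V_\ep$ are uniformly bounded and
\[
\p_t(H_{r^2}\ast u_\ep)=-\sum_i\p_iH_{r^2}\ast(u_\ep^mV_{\ep,i})+\ep\,\D H_{r^2}\ast u_\ep.
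\]
By the Arzel\`a--Ascoli theorem they form a precompact set. Hence, for each $\delta>0$, all but finitely many $u_{\ep_n}$ lie within distance $C_d\delta$ of a precompact subset of $C([0,T];L^1)$. The sequence is therefore totally bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By Corollary \ref{cor:compactness} and a diagonal extraction, there is a sequence $\ep\to0$ along which $u_\ep\to u$ in $C([0,T];L^1)$ for every $T$. We have $0\le u\le L$ and $u(0)=u_0$. Since $\g\in W^{1,1}$, the functions $\g\ast u_\ep$ and $V_\ep$ are uniformly bounded and converge in $C([0,T];L^1)$ to $\g\ast u$ and $-\nab\g\ast u$. By dominated convergence, every continuous function of $(u_\ep,\g\ast u_\ep,V_\ep)$ then converges to the same function of the limits, both in $L^1(\T^d)$ at each time and in $L^1((0,T)\times\T^d)$.

The functions $\xi^m$, $\eta$, $\eta'$ and $q$ of Definition \ref{def:solution} are continuous on $[0,L]$. For $q$, this holds because $\xi^{m-1}$ is integrable at $0$. We can thus pass to the limit in \eqref{eq:viscous} and \eqref{eq:viscousentropy} against smooth test functions; the viscous terms are $O(\ep)$ once the Laplacian is moved onto the test function. This gives \eqref{eq:weak}, which extends to $C^1$ test functions by density. It also gives \eqref{eq:entropy}, since $\bar u(t)=\lim\bar u_\ep(t)=\bar u_0$.

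Finally, fix $t\ge0$. The $L^p$ bounds follow from Proposition \ref{prop:bounds}(ii). Integrating Proposition \ref{prop:bounds}(iii) over $(0,t)$, where the viscous term contributes at most $\ep tL^2$, we obtain \eqref{eq:energy} in the limit.
\end{proof}

\section{Propagation of regularity}

When $A$ does not depend on the choice of $w_0$, estimate \eqref{eq:monotone} becomes quantitative.

\begin{proof}[Proof of Proposition \ref{prop:regularity}]
Take $h_0:=r$ and $w_0:=H_{r^2}\ast u_0$. If $m\ge1$, take $a:=\min w_0$, so that $\Lambda=mL^{m-1}$. If $m<1$, take $a:=c$. In both cases $A$ is independent of $r$. With $G(y):=(4\pi)^{-d/2}e^{-|y|^2/4}$, we have
\[
w_0-u_0=\int_{\R^d}G(y)\big(u_0(\cdot-ry)-u_0\big)dy,\qquad r\nab w_0=\int_{\R^d}\nab G(y)\big(u_0(\cdot-ry)-u_0\big)dy.
\]
The triangle inequality gives $\|u_0(\cdot-ry)-u_0\|_{L^1}\le(1+|y|)\,\omega(u_0,r)$, and therefore
\[
\|u_0-w_0\|_{L^1}+r\|\nab w_0\|_{L^1}\le C_d\,\omega(u_0,r).
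\]
For $|y|\le h(t)=r^{\exp(At)}$, we deduce from \eqref{eq:monotone} that
\begin{align*}
\|u_\ep(t,\cdot+y)-u_\ep(t)\|_{L^1}&\le2\|u_\ep(t)-w(t)\|_{L^1}+h(t)\|\nab w(t)\|_{L^1}\\
&\le2\|u_{0,\ep}-u_0\|_{L^1}+C_d\,\omega(u_0,r).
\end{align*}
Letting $\ep\to0$ along the sequence that defines $u$ proves the estimate. The last assertion follows because, for $0<s<1$, an integrable function $v$ belongs to $B^s_{1,\infty}$ exactly when $\omega(v,r)=O(r^s)$ as $r\to0$.
\end{proof}

\end{document}
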